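\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\e}{\mathcal E}
\newcommand{\pp}{\mathcal P}
\newcommand{\Com}{{\mathscr Com}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Pair}{Pair}
\DeclareMathOperator{\Sym}{Sym}
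\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\LBin}{LBin}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\oc}[2]{[\begin{subarray}{c} #1 \\ #2 \end{subarray}]}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Th}{Theorem}\renewcommand{\theTh}{\Alph{Th}}

\title[All natural operations on Hochschild chains]{All natural operations on the Hochschild chains of commutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute, over an arbitrary commutative ring, the homology of the complex of all natural operations on the Hochschild chains of commutative dg-algebras. Up to natural homotopy, every natural chain map is a unique infinite sum of operations built from Loday's shuffle operations, Connes' operator and the shuffle product. Klamt proved this for the subcomplex of formal operations over a field. We show that formal and natural operations are quasi-isomorphic for algebras over any dg-operad, and we extend the computation to homotopy coherent operations and to higher Hochschild chains.
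\end{abstract}
\maketitle

\section*{Introduction}
The Hochschild complex of a commutative algebra carries the shuffle product, Connes' operator and the operations behind the Hodge decomposition, see \cite{Bar68}, \cite{GS87}, \cite{Lod89} and \cite{McC93}. In \cite{Wah16}, Wahl approximated the complex $\Nat^\otimes$ of all natural operations on the Hochschild chains of a class of algebras by a complex $\Nat$ of formal operations, and in \cite{Kla13a} Klamt computed $\Nat$ for commutative algebras over a field. The restriction map $r\colon\Nat\to\Nat^\otimes$ is injective in this case, but not surjective. So there could be further natural operations, and different formal classes could become homotopic. In this paper we prove that $r$ is an isomorphism on homology, and we compute this homology over every ground ring.

\medskip

Let $\kk$ be a commutative ring. We write $\Nat^\otimes_\Com(\oc{n_1}{m_1},\oc{n_2}{m_2})$ for the complex of all linear maps
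\[C_*(A,A)^{\otimes n_1}\otimes A^{\otimes m_1}\to C_*(A,A)^{\otimes n_2}\otimes A^{\otimes m_2}\]
natural in the commutative dg-algebra $A$ over $\kk$. Let $sh^j$ be Loday's $j$--th shuffle operation and $B$ Connes' operator. Klamt's operations $x_b$ apply $sh^j$, $B\circ sh^j$ or the projection to $A$ to each input, and then multiply the results into the outputs. They are indexed by a set $\mathcal B$ recalled in Definition~\ref{def:x}, and $x_b$ has degree $|b|$.

\begin{Th}[see Theorem \ref{th:main}]\label{A}
For every commutative ring $\kk$, the map
\[\prod_{b\in\mathcal B}\kk[|b|]\to\Nat^\otimes_\Com(\oc{n_1}{m_1},\oc{n_2}{m_2}),\qquad (c_b)\mapsto\sum_b c_bx_b,\]
is a quasi-isomorphism. Thus every natural chain map is naturally homotopic to exactly one sum $\sum c_bx_b$.
\end{Th}

The main step does not use commutativity.

\begin{Th}[see Theorem \ref{th:compare}]\label{B}
Let $\e$ be the PROP of a dg-operad over $\kk$ which receives a map from the $A_\infty$--operad. Then
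\[r\colon\Nat_\e(\oc{n_1}{m_1},\oc{n_2}{m_2})\to\Nat^\otimes_\e(\oc{n_1}{m_1},\oc{n_2}{m_2})\]
is a quasi-isomorphism.
\end{Th}

No flatness or cofibrancy is assumed. Wahl proved that $r$ is injective for operads and reduced the question of when it is a quasi-isomorphism to the case $n_1=n_2=0$. For ungraded algebras over a field of characteristic zero, $r$ is an isomorphism by work of Fresse (see the introduction of \cite{Wah16}). Drummond-Cole, Hirsh and Lejay \cite{DHL19} recover an operad in vector spaces from the natural operations on its algebras over any infinite field. They show that this fails over finite fields and for graded modules. By Proposition~\ref{prop:several} below, both failures disappear in the homology of the complex of operations on dg-algebras.

One may also ask for operations which are natural only up to coherent homotopy. Ramzi \cite{Ram25} computed these for $\THH$ of stable $\infty$--categories, and rationally for symmetric monoidal ones, but his results do not cover the functor on rings. For a map $R\to A$ of $E_\infty$--algebras over $\kk$ and a finite simplicial set $X$, let $X\otimes_RA$ be the derived higher Hochschild complex. The situation of Theorem~\ref{A} is that of disjoint unions $X$, $Y$ of $n_1$, $n_2$ circles and $m_1$, $m_2$ points, which we call the \emph{standard case}.

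\begin{Th}[see Theorem \ref{th:rel}]\label{C}
The complex of $R$--linear operations $X\otimes_RA\to Y\otimes_RA$, coherently natural in $R\to A$, is quasi-isomorphic to the complex of formal operations. In the standard case, the sums $\sum c_bx_b$ also correspond bijectively to the $H_*(R)$--linear natural operations on the homology groups.
\end{Th}

There is a version over the sphere spectrum as well. If the base is fixed to be $R=\kk$, the answer changes. We denote the resulting complex by $\Nat^h(X,Y)$ and the cochains of $Y$ by $\kk^Y$.

\begin{Th}[see Theorem \ref{th:fixed}]\label{D}
Let $\kk$ be an algebra over a field which is not algebraic over a finite field. Then
\[\Nat^h(X,Y)\simeq\RHom_\kk\big((X\otimes_\kk\kk^Y)\otimes_\kk(X\otimes_\kk\THH(\kk)),\kk\big).\]
For an arbitrary field $\kk$ and nonempty $X$, $Y$, the map from formal operations to $\Nat^h(X,Y)$ is a quasi-isomorphism if and only if $\kk$ is algebraic over $\Q$.
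\end{Th}

Some hypothesis is needed in the first statement, since over $\Z$ there are additional operations (Proposition~\ref{prop:Z}). For the remaining rings we reduce $\Nat^h(X,Y)$ to the case $Y=\pt$, which we do not compute. We also do not classify operations on the homology groups over a fixed base.

Finally, Klamt \cite{Kla13b} identified the formal operations between higher Hochschild complexes with the chains on $\Map(X,Y)$ when the dimension of $X$ is at most the connectivity of $Y$. In Theorem~\ref{th:higher} we compute all natural operations when $Y$ is a torus and $X$ has arbitrary dimension. This combines the comparison results above with computations of Kubrak, Shuklin and Zakharov \cite{KSZ23}.

\tableofcontents

\subsection*{Conventions}
Unless stated otherwise, $\kk$ is a commutative ring. The category $\Ch$ consists of unbounded complexes of $\kk$--modules and chain maps, and $V[n]_i=V_{i-n}$. A commutative dg-algebra is a commutative monoid in $\Ch$. We include zero in $\N$.

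For functors $F,G\colon\mathcal C\to\Ch$, the complex $\Hom_{\mathcal C}(F,G)$ consists in degree $q$ of all natural families $\varphi$ of $\kk$--linear maps of degree $q$, with $\partial\varphi=d\varphi-(-1)^q\varphi d$. Our maps act on the left, so our signs differ from those of \cite{Wah16} by Koszul signs.

\section{Definitions and background}

\subsection{Right modules}
We use the language of \cite{Fre09}. A symmetric sequence $M$ in $\Ch$ defines the functor
\[F_M(V)=\bigoplus_{w\ge0}M(w)\otimes_{\Sigma_w}V^{\otimes w}.\]
We call $w$ the \emph{weight}. Let $\pp$ be a dg-operad, $\e$ its PROP and $\Alg$ the category of $\pp$--algebras. A \emph{right module} is a dg-functor $M\colon\e^{op}\to\Ch$. It defines a functor
\[S_M\colon\Alg\to\Ch,\qquad S_M(A)=M\otimes_\e A^{\otimes -}=M\circ_\pp A,\]
whose value on the free algebra $F_\pp(V)$ is $F_M(V)$. The representable module $\e(-,n)$ gives the functor $A\mapsto A^{\otimes n}$. Writing $\Hom_\e(L,M)$ for the complex of module maps, we obtain a chain map
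\begin{equation}\label{eq:r}
r\colon\Hom_\e(L,M)\to\Hom_{\Alg}(S_L,S_M).
\end{equation}
A \emph{cell module} is a union of submodules $0=L_{-1}\subset L_0\subset\cdots$ such that each $L_p/L_{p-1}$ is a direct sum of shifts of representable modules.

\subsection{Formal and natural operations}\label{sec:nat}
Suppose that $\pp$ receives a map from the $A_\infty$--operad. Then $C_*(A,A)^{\otimes n}\otimes A^{\otimes m}$ is the functor associated to the right module
\[L^{(n,m)}=\bigoplus_{h\in\N^n}\e(-,|h|+n+m)[|h|],\qquad |h|=h_1+\dots+h_n.\]
Its differential is that of $\e$ plus the Hochschild differential. The latter lowers $|h|$, so $L^{(n,m)}$ is a cell module. For $L=L^{(n_1,m_1)}$ and $M=L^{(n_2,m_2)}$, the target of \eqref{eq:r} is by definition $\Nat^\otimes_\e(\oc{n_1}{m_1},\oc{n_2}{m_2})$. By \cite[Theorem 2.1]{Wah16}, the source is the complex of formal operations $\Nat_\e(\oc{n_1}{m_1},\oc{n_2}{m_2})$, and \eqref{eq:r} is Wahl's restriction map.

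The PROP of unital commutative algebras is $\Com(-,-)=\kk[\Fin(-,-)]$, where $\Fin$ is the category of finite sets. A simplicial finite set $X$ gives the cell module
\[L_X(I)=C_*(X^I;\kk)=\bigoplus_p\kk[\Fin(I,X_p)][p],\]
whose functor is the higher Hochschild complex of \cite{Pir00}. For $L=L_X$ and $M=L_Y$ we write \eqref{eq:r} as $r\colon\Nat(X,Y)\to\Nat^\otimes(X,Y)$. If $X$ consists of $n$ circles and $m$ points, the Eilenberg--Zilber shuffle map $L^{(n,m)}\to L_X$ is a chain homotopy equivalence of right modules. In the standard case the two definitions therefore agree up to homotopy equivalences compatible with $r$.

\subsection{The elementary operations}
The operation $sh^j$ acts on $a_0\otimes\dots\otimes a_h$ by fixing $a_0$ and applying to the other factors the signed sum of all $(p_1,\dots,p_j)$--shuffles, summed over all $p_1+\dots+p_j=h$ with $p_i\ge1$. In particular $sh^0$ is the projection to Hochschild degree zero, and
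\begin{equation}\label{eq:sh}
(sh^j)_h=0\ \text{ for }h<j,\qquad (sh^j)_j=\sum_{\sigma\in\Sigma_j}\operatorname{sgn}(\sigma)\sigma.
\end{equation}
Modulo degenerate chains, Connes' operator $B$ takes the signed sum of all cyclic permutations and inserts a unit in front. The operations $sh^j$ and $B$, the shuffle product, the inclusion $A\to C_*(A,A)$ and the projection $C_*(A,A)\to A$ are cycles in the complexes of formal operations; see \cite{Lod89}, \cite{Lod98} and \cite{Kla13a}.

\begin{Def}[{\cite[Section 3.1]{Kla13a}}]\label{def:x}
Let $\mathcal B$ be the set of triples $b=(j,f,s)$, where
\begin{itemize}
\item $j\in\N^{n_1}$, and we put $j_i=0$ for $n_1<i\le n_1+m_1$,
\item $f\colon\{1,\dots,n_1+m_1\}\to\{1,\dots,n_2+m_2\}$ satisfies $f(i)\le n_2$ whenever $j_i>0$,
\item $s$ is a function $f^{-1}\{1,\dots,n_2\}\to\{0,1\}$.
\end{itemize}
Put $|b|=\sum_is(i)$. To define $x_b$, regard the last $m_1$ inputs as Hochschild chains of degree zero. Apply to the $i$--th input $sh^{j_i}$ if $s(i)=0$, $sh^{j_i}$ followed by $B$ if $s(i)=1$, and the projection to $A$ if $f(i)>n_2$. The $t$--th output is the product of the results indexed by $f^{-1}(t)$. Here we use the shuffle product for $t\le n_2$, and an empty product is the unit.
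\end{Def}

By \eqref{eq:sh}, the cycle $x_b$ vanishes in input degree $h$ unless $h_i\ge j_i$ for all $i$. So only finitely many $x_b$ are nonzero in a given input degree, and we get a chain map
\[\varepsilon\colon\prod_{b\in\mathcal B}\kk[|b|]\to\Nat_\Com(\oc{n_1}{m_1},\oc{n_2}{m_2}),\qquad(c_b)\mapsto\sum c_bx_b.\]

\section{Comparing formal and natural operations}
In Section~\ref{sec:linear} we describe the natural linear maps $V\to F_M(V)$ by their values on disks. In Section~\ref{sec:contract} we contract the complex of these maps onto $M(1)$. The contraction is natural in $M$, which lets us pass to several variables and to cell modules in Section~\ref{sec:res}.

\subsection{Linear elements}\label{sec:linear}
Fix a symmetric sequence $M$ and write $F=F_M$. As a graded module, $F(V)$ is functorial for all degree zero maps of graded modules, whether or not they are chain maps. Its differential is $d'+d''$, where $d'$ comes from $M$ and $d''$ from $V$. The part $d'$ commutes with $F(f)$ for every such map $f$.

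We call $z\in F(V)$ \emph{linear} if
\[F(af+bg)z=aF(f)z+bF(g)z\]
for all $a,b\in\kk$ and all degree zero maps of graded modules $f,g\colon V\to V'$. Every $F(f)$ preserves linear elements. It suffices to check the condition for the two inclusions $\mathrm{in}_1,\mathrm{in}_2\colon V\to V\oplus V$, since the general case follows by applying $F$ to $(f,g)\colon V\oplus V\to V'$.

Let $D^i$ be the free complex on $x_i$ and $dx_i$, with $x_i$ in degree $i$.

\begin{Lemma}\label{lem:disks}
The map $\varphi\mapsto(\varphi(x_i))_{i\in\Z}$ identifies $\Hom_{\Ch}(\Id,F)_q$ with the module of sequences of linear elements $z_i\in F(D^i)_{i+q}$.
\end{Lemma}
\begin{proof}
For $v\in V_i$ there is a unique chain map $f_v\colon D^i\to V$ with $f_v(x_i)=v$. Hence natural families of maps of sets $\varphi\colon V_i\to F(V)_{i+q}$ correspond to elements $z_i$ through $\varphi(v)=F(f_v)z_i$. As $f_v$ is linear in $v$, the map $\varphi$ is linear if $z_i$ is. Conversely, linearity of $\varphi$ on $D^i\oplus D^i$ gives the defining condition for $\mathrm{in}_1$ and $\mathrm{in}_2$.
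\end{proof}

Linear elements of higher weight do exist, for example $p$--th powers over $\F_p$. We will not have to classify them, because of the following generalization of the identity $d(a^p)=0$.

\begin{Lemma}\label{lem:der}
If $M(0)=M(1)=0$, then $d''z=0$ for every linear element $z\in F(V)$.
\end{Lemma}
\begin{proof}
Decompose $F(V\oplus V)$ according to the number of tensor factors from the second copy of $V$. Define $\delta\colon F(V\oplus V)\to F(V)$ as follows. On the summand with exactly one such factor, apply $d$ to that factor, with the Koszul sign, and then identify the two copies of $V$. On the other summands put $\delta=0$. This rule is $\Sigma_w$--equivariant on $(V\oplus V)^{\otimes w}$, so $\delta$ is well defined. The Leibniz rule says that $d''=\delta\circ F(\mathrm{in}_1+\mathrm{in}_2)$. For linear $z$ we obtain
\[d''z=\delta F(\mathrm{in}_1)z+\delta F(\mathrm{in}_2)z.\]
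The terms of $F(\mathrm{in}_1)z$ have no factor from the second copy, and those of $F(\mathrm{in}_2)z$ have at least two. So both summands vanish.
\end{proof}

\subsection{The contraction}\label{sec:contract}

\begin{Prop}\label{prop:one}
The map $M(1)\to\Hom_{\Ch}(\Id,F_M)$ sending $m$ to $(v\mapsto m\otimes v)$ is a chain homotopy equivalence. The inverse and the homotopies can be chosen naturally in $M$.
\end{Prop}
\begin{proof}
The target is the direct sum of its parts of weight $0$, weight $1$ and weight at least $2$, which we treat separately. In weight $0$, a linear element satisfies $z=F(0)z=0$.

In weight $1$ every element is linear. An operation of degree $q$ is given on $V_i$ by $\varphi(v)=a_i\otimes v+b_i\otimes dv$, with arbitrary $a_i\in M(1)_q$ and $b_i\in M(1)_{q+1}$. In these coordinates
\[\partial(a,b)_i=\big(da_i,\ db_i+(-1)^q(a_i-a_{i-1})\big).\]
The complex $M(1)$ consists of the pairs with $a$ constant and $b=0$, and $(a,b)\mapsto a_0$ is a retraction onto it. On the kernel of this retraction, $c_i=(-1)^q(a_i-a_{i-1})$ is a bijective change of coordinates. The differential becomes $\partial(c,b)=(-dc,db+c)$, and $(c,b)\mapsto(b,0)$ is a contraction.

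Now assume $M(0)=M(1)=0$. Define degree zero maps of graded modules $\iota\colon D^{i-1}\to D^i$ and $\sigma\colon D^{i+1}\to D^i$ by
\[\iota(x_{i-1})=dx_i,\quad\iota(dx_{i-1})=0,\qquad\sigma(x_{i+1})=0,\quad\sigma(dx_{i+1})=x_i.\]
Then $\iota\sigma+\sigma\iota=\id$ on $D^i$. By Lemmas~\ref{lem:disks} and~\ref{lem:der}, the differential of an operation $z=(z_i)$ of degree $q$ is
\[(\partial z)_i=d'z_i-(-1)^qF(\iota)z_{i-1}.\]
Put $(Hz)_i=(-1)^qF(\sigma)z_{i+1}$. These elements are linear, so $Hz$ is an operation of degree $q+1$. We compute
\begin{align*}
(\partial Hz)_i&=(-1)^qF(\sigma)d'z_{i+1}+F(\iota\sigma)z_i,\\
(H\partial z)_i&=-(-1)^qF(\sigma)d'z_{i+1}+F(\sigma\iota)z_i.
\end{align*}
Since $z_i$ is linear, the sum is $F(\iota\sigma+\sigma\iota)z_i=z_i$. Thus $H$ is a contraction. All the formulas above are natural in $M$.
\end{proof}

\begin{Example}
Over $\F_p$, let $\varphi(a)=a^p$ on the elements of degree zero of a commutative dg-algebra, and $\varphi=0$ in the other degrees. This operation is natural and linear, but not formal. It does not give a homology class, because $(\partial\varphi)(a)=-(da)^p$ for $a$ of degree one.
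\end{Example}

\subsection{Result}\label{sec:res}

\begin{Prop}\label{prop:several}
For every dg-operad $\pp$, every right module $M$ and every $n\ge0$, the map $r\colon M(n)\to\Hom_{\Alg}((-)^{\otimes n},S_M)$ is a chain homotopy equivalence.
\end{Prop}
\begin{proof}
The functor $\Alg\to\Ch^n$, $A\mapsto(A,\dots,A)$, has the left adjoint $(V_1,\dots,V_n)\mapsto F_\pp(V_1\oplus\dots\oplus V_n)$. Its unit and counit give an isomorphism of complexes
\[\Hom_{\Alg}((-)^{\otimes n},S_M)\cong\Hom_{\Ch^n}\big(V_1\otimes\dots\otimes V_n,F_M(V_1\oplus\dots\oplus V_n)\big)=:K_n(M).\]
Under it, $r(m)$ becomes $v_1\otimes\dots\otimes v_n\mapsto m\otimes v_1\otimes\dots\otimes v_n$. We show by induction on $n$ that this map $M(n)\to K_n(M)$ is a homotopy equivalence for every symmetric sequence $M$. For $n=0$ it is an isomorphism.

For $n\geq1$ put $V'=V_1\oplus\dots\oplus V_{n-1}$. Then $F_M(V'\oplus V_n)=F_{M_{V'}}(V_n)$, where
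\[M_{V'}(w)=\bigoplus_uM(u+w)\otimes_{\Sigma_u}V'^{\otimes u}.\]
The tensor-hom adjunction gives
\[K_n(M)\cong\Hom_{\Ch^{n-1}}\big(V_1\otimes\dots\otimes V_{n-1},\Hom_{\Ch}(\Id,F_{M_{V'}})\big).\]
The maps and homotopies of Proposition~\ref{prop:one} are natural in $V'$. We may therefore replace the inner complex by $M_{V'}(1)=F_{M'}(V')$, where $M'(u)=M(u+1)$. Hence $K_{n-1}(M')\to K_n(M)$ is a homotopy equivalence, and the induction hypothesis for $M'$ finishes the proof.
\end{proof}

\begin{Theorem}\label{th:compare}
Let $\pp$ be any dg-operad over $\kk$, $L$ a cell module and $M$ any right module. Then $r\colon\Hom_\e(L,M)\to\Hom_{\Alg}(S_L,S_M)$ is a quasi-isomorphism. In particular, Theorem~\ref{B} holds, and $\Nat(X,Y)\to\Nat^\otimes(X,Y)$ is a quasi-isomorphism for all simplicial finite sets $X$ and $Y$.
\end{Theorem}
\begin{proof}
For representable $L$ this is Proposition~\ref{prop:several}. Both sides turn direct sums in $L$ into products, so the claim holds for each $L_p/L_{p-1}$. By the Yoneda lemma, the sequence
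\[0\to L_{p-1}\to L_p\to L_p/L_{p-1}\to0\]
splits after forgetting the differentials. The associated sequence of functors then splits naturally as a sequence of graded modules. So both sides of $r$ take it to a short exact sequence of complexes, and the claim follows for each $L_p$ by induction. Finally, both complexes for $L$ are the limits of the corresponding towers for the $L_p$. The maps in these towers are surjective, so the Milnor sequence gives the result.
\end{proof}

\section{The homology of $\Nat^\otimes_\Com$ over an arbitrary ring}\label{sec:ring}
It remains to show that $\varepsilon$ is a quasi-isomorphism. Over a field this is the main theorem of \cite{Kla13a}. We give a direct proof over any ring, by writing $\varepsilon$ as the dual of a map of complexes of free abelian groups. The idea of pairing the operations with the Hochschild chains of $H^*(S^1)$ is taken from \cite[Section 2]{Kla13a}.

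\subsection{A predual complex}
Let $Y$ have components $Y_{(1)},\dots,Y_{(n_2+m_2)}$, where the first $n_2$ are circles and the others are points. For $h\in\N^{n_1}$, let $I_h$ be the set made of blocks of sizes $h_1+1,\dots,h_{n_1}+1$ and $m_1$ blocks of size one. Let $P_h$ be the complex $L^{(n_2,m_2)}(I_h)$, formed over $\Z$. It is finitely generated and free in each degree. The shuffle map is a homotopy equivalence $P_h\to C_*(Y^{I_h};\Z)$, natural in the set $I_h$. By Section~\ref{sec:nat},
\[\Nat_\Com(\oc{n_1}{m_1},\oc{n_2}{m_2})=\prod_h(P_h\otimes\kk)[-|h|]=\Hom_\Z(N,\kk),\qquad N=\bigoplus_hP_h^\vee[|h|].\]
The differential of $N$ is the sum of the differentials of the dual complexes $P_h^\vee$ and the Hochschild differential. The map $\varepsilon$ is $\Hom_\Z(e,\kk)$, where
\[e\colon N\to\bigoplus_{b\in\mathcal B}\Z[-|b|],\qquad e(\xi)=(\langle\xi,x_b\rangle)_b.\]

Filter the source of $e$ by $|h|\le p$ and the target by $|j|\le p$, where $b=(j,f,s)$. Since $(x_b)_h=0$ unless all $h_i\ge j_i$, the map $e$ preserves the filtrations. On the associated graded complexes it involves only the leading terms $(x_b)_j\in P_j$, and these are cycles.

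For $b=(j,f,s)$ consider the component $\prod_iY_{(f(i))}^{j_i+1}$ of $Y^{I_j}$, which is a torus. Let $\tau_b$ be the subtorus on which the first coordinate of the $i$--th block is the base point whenever $s(i)=0$. Let $\xi_b\in H^*(Y^{I_j};\Z)$ be the product of the degree one generators belonging to the circle coordinates of $\tau_b$, extended by zero to the other components. If $b$ and $b'$ have the same $j$, then
\begin{equation}\label{eq:dual}
\langle\xi_{b'},[\tau_b]\rangle=\pm\delta_{b,b'}.
\end{equation}

\begin{Lemma}\label{lem:E2}
The classes $\xi_b$ form a basis of the $E^2$--page of the filtered complex $N$.
\end{Lemma}
\begin{proof}
Put $\Lambda=H^*(Y;\Z)$, graded negatively. By the K\"unneth theorem, $(E^1,d^1)$ is $C_*(\Lambda,\Lambda)^{\otimes n_1}\otimes\Lambda^{\otimes m_1}$. The ring $\Lambda$ is the product of the rings $H^*(Y_{(t)})$, and the Hochschild homology of a finite product is the direct sum of those of the factors. A point contributes $\Z$. For a circle, with generator $x$, the normalized Hochschild complex has the basis $1\otimes x^{\otimes h}$, $x\otimes x^{\otimes h}$ for $h\ge0$. Its differential is zero, since $x^2=0$ and the two outer faces of $1\otimes x^{\otimes h}$ occur with signs $1$ and $(-1)^h(-1)^{h-1}$. Up to sign, the tensor products of these basis elements are exactly the $\xi_b$.
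\end{proof}

\begin{Lemma}\label{lem:lead}
The class of $(x_b)_j$ in $H_*(P_j)\cong H_*(Y^{I_j})$ is $\pm[\tau_b]$.
\end{Lemma}
\begin{proof}
Let $y$ be the nondegenerate $1$--simplex of $S^1$, and write $\times$ for the Eilenberg--Zilber product. We work in the normalized chains of $(S^1)^{h+1}$. By \eqref{eq:sh}, the chain $(sh^h)_h$ is $\pm\pt\times y\times\dots\times y$. Composing with $B$ gives the signed sum over all of $\Sigma_{h+1}$ with a unit in front, which is $\pm y\times\dots\times y$. An input with $f(i)>n_2$ contributes a point. The shuffle product of Hochschild chains and the map $P_j\to C_*(Y^{I_j})$ are both Eilenberg--Zilber maps. So the class of $(x_b)_j$ is the cross product of the classes just listed, up to sign.
\end{proof}

\subsection{Result}

\begin{Theorem}\label{th:main}
The map $e$ is a chain homotopy equivalence. For every commutative ring $\kk$, both maps
\[\prod_{b\in\mathcal B}\kk[|b|]\xrightarrow{\ \varepsilon\ }\Nat_\Com(\oc{n_1}{m_1},\oc{n_2}{m_2})\xrightarrow{\ r\ }\Nat^\otimes_\Com(\oc{n_1}{m_1},\oc{n_2}{m_2})\]
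are quasi-isomorphisms.
\end{Theorem}
\begin{proof}
By the two lemmas and \eqref{eq:dual}, $e$ is an isomorphism on $E^2$--pages. The filtrations are exhaustive and bounded below, so $e$ is a quasi-isomorphism \cite[Section 5.5]{Wei94}. Its cone is an acyclic complex of free abelian groups and is therefore contractible. Hence $e$ is a homotopy equivalence, and so is $\varepsilon=\Hom_\Z(e,\kk)$. The statement about $r$ is Theorem~\ref{th:compare}.
\end{proof}

\section{Homotopy coherent operations}
In this section we use $\infty$--categories as in \cite{Lur17}, all constructions are derived, and $X$ and $Y$ are finite simplicial sets. After studying the Hochschild chains of $\kk^Y$ in Section~\ref{sec:W}, we treat a varying base in Section~\ref{sec:rel} and a fixed base in Section~\ref{sec:fixed}.

We write $\Mod_\kk$ for the derived $\infty$--category, $\CAlg_\kk$ for its commutative algebras and $\pi_*$ for homology. Mapping objects between functors are denoted by $\RHom$ and are formed in a larger universe. The algebra $X\otimes_RA=|A^{\otimes_RX_\bullet}|$ is the colimit over $X$ of the constant diagram $A$ in $\CAlg_R$, and we omit $R$ when $R=\kk$. The functor $Y\otimes_R-$ is left adjoint to $A\mapsto A^Y$. We will repeatedly use the familiar fact that an adjunction $\Phi\dashv\Psi$ gives
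\begin{equation}\label{eq:adj}
\RHom(F,G\circ\Phi)\simeq\RHom(F\circ\Psi,G).
\end{equation}

\subsection{The Hochschild chains of $\kk^Y$}\label{sec:W}
Here $\kk$ may be any $E_\infty$--ring. Put $W_\kk(X,Y)=X\otimes\kk^Y$. Since $Y$ is finite, $A^Y\simeq A\otimes\kk^Y$. This gives natural equivalences
\begin{equation}\label{eq:W}
X\otimes_RR^Y\simeq R\otimes W_\kk(X,Y),\qquad X\otimes A^Y\simeq(X\otimes A)\otimes W_\kk(X,Y).
\end{equation}

\begin{Lemma}\label{lem:W}
If $X_{(i)}$ and $Y_{(t)}$ are the components of $X$ and $Y$, then
\[W_\kk(X,Y)\simeq\bigotimes_i\bigoplus_tW_\kk(X_{(i)},Y_{(t)}).\]
In the standard case, $W_\kk(X,Y)\simeq\bigoplus_{b\in\mathcal B}\kk[-|b|]$ as a $\kk$--module.
\end{Lemma}
\begin{proof}
Coproducts of commutative algebras are tensor products, so for the first claim we may assume that $X$ is connected. The idempotent of $\pi_0\kk^Y$ belonging to $Y_{(t)}$ then has the same image in $\pi_0W_\kk(X,Y)$ under all points of $X$. By the universal property of the colimit, inverting this image gives $W_\kk(X,Y_{(t)})$. These images are orthogonal idempotents with sum $1$, which proves the first claim.

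For the second claim, base change lets us take $\kk=\Sph$, and the first claim lets us take $X$ and $Y$ connected. If one of them is a point, we get $\Sph$ or $\Sph^{S^1}\simeq\Sph\oplus\Sph[-1]$. For $X=Y=S^1$, the skeletal filtration of $W=W_\Sph(X,Y)$ has quotients $(\Sph^{S^1}\otimes\Sph[-1]^{\otimes h})[h]\simeq\Sph\oplus\Sph[-1]$, so $W$ is bounded below. Moreover $\Z\otimes W\simeq|\Z^{Y^{X_\bullet}}|$ is the complex $N$ of Section~\ref{sec:ring}. By Theorem~\ref{th:main} its homology is free on $\mathcal B$ and lies in degrees $0$ and $-1$. A bounded below spectrum with free homology concentrated in two adjacent degrees is a sum of spheres.
\end{proof}

\subsection{Varying the base}\label{sec:rel}
Let $\Pair_\kk$ be the $\infty$--category of maps $R\to A$ in $\CAlg_\kk$. The functor $\mathcal R\colon(R\to A)\mapsto R$ is a commutative algebra in $\Fun(\Pair_\kk,\Mod_\kk)$, and $C_X\colon(R\to A)\mapsto X\otimes_RA$ is a module over it. We define
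\[\Nat^\rel(X,Y)=\RHom_{\mathcal R}(C_X,C_Y).\]
For functors on modules, compatibility with base change was similarly used by Brandenburg \cite{Bra16} to single out Schur functors. Evaluating an operation at $\kk\to\kk^Y$ and composing with the counit $Y\otimes\kk^Y\to\kk$ gives a map
\[\ev\colon\Nat^\rel(X,Y)\to\RHom_\kk(W_\kk(X,Y),\kk).\]

For an ordinary ring $\kk$, the derived $\infty$--category of right $\Com$--modules is $\Fun(\Fin^{op},\Mod_\kk)$. The functor $I\mapsto C_I$ on finite sets extends uniquely to a $\kk$--linear colimit-preserving functor $L\mapsto C_L$ on this category, and it takes $L_X$ to $C_X$. As $L_X$ is a cell module, $\Nat(X,Y)$ computes $\RHom(L_X,L_Y)$. We obtain a comparison map $\Nat(X,Y)\to\Nat^\rel(X,Y)$.

\begin{Theorem}\label{th:rel}
Let $\kk$ be an $E_\infty$--ring.
\begin{enumerate}
\item The map $\ev$ is an equivalence. In particular, $\Nat^\rel(X,Y)\simeq\prod_{b\in\mathcal B}\kk[|b|]$ in the standard case.
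\item If $\kk$ is an ordinary ring, then $\Nat(X,Y)\to\Nat^\rel(X,Y)$ is an equivalence.
\item In the standard case, $\pi_*\Nat^\rel(X,Y)$ maps bijectively to the graded group of $\pi_*R$--linear maps $\pi_*(X\otimes_RA)\to\pi_*(Y\otimes_RA)$ natural in $R\to A$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Write $W=W_\kk(X,Y)$ and let $U\colon\CAlg_\kk\to\Mod_\kk$ be the forgetful functor.

(1) Consider the functors
\[\Phi(R\to A)=Y\otimes_RA,\qquad\Psi(R')=(R'\to R'^Y)\]
between $\Pair_\kk$ and $\CAlg_\kk$. A map from $R\to A$ to $\Psi(R')$ consists of a map $R\to R'$ and an $R$--algebra map $A\to R'^Y$. This is the same as a $\kk$--algebra map $Y\otimes_RA\to R'$, so $\Phi\dashv\Psi$. Precomposition with $\Psi$ is symmetric monoidal, hence the adjunction \eqref{eq:adj} passes to modules over $\mathcal R$ and over $\mathcal R\circ\Psi=U$. We have $C_Y=U\circ\Phi$ as $\mathcal R$--modules, and $C_X\circ\Psi\simeq U\otimes W$ by \eqref{eq:W}. Therefore
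\[\RHom_{\mathcal R}(C_X,C_Y)\simeq\RHom_U(U\otimes W,U)\simeq\RHom_\kk(W,\lim U)\simeq\RHom_\kk(W,\kk),\]
where the last step uses that $\kk$ is initial in $\CAlg_\kk$. The composite is $\ev$. Lemma~\ref{lem:W} gives the second sentence.

(2) For a right module $L$, consider the composite
\[\RHom(L,L_Y)\to\RHom_{\mathcal R}(C_L,C_Y)\xrightarrow{\ev}\RHom_\kk(C_L(\kk\to\kk^Y),\kk).\]
It is natural in $L$, and both ends take colimits to limits. If $L$ is represented by a finite set $I$, it is the map $C_*(Y^I;\kk)\to\RHom_\kk((\kk^Y)^{\otimes I},\kk)$ induced by evaluation at the points of $Y^I$. This is an equivalence by the K\"unneth theorem, as $Y$ is finite. So the composite is an equivalence for all $L$. Now take $L=L_X$ and use (1).

(3) The adjunction $\Phi\dashv\Psi$ descends to homotopy categories. As in (1), it identifies the operations in question with the natural $\pi_*R$--linear maps $\pi_*(R\otimes W)\to\pi_*R$. By Lemma~\ref{lem:W}, the source is a free $\pi_*R$--module on classes coming from $\pi_*W$. Such a family is thus determined by its value at $R=\kk$, and this value can be any element of $\Hom_{\pi_*\kk}(\pi_*W,\pi_*\kk)=\pi_*\RHom_\kk(W,\kk)$. Under this identification the map in (3) is $\pi_*\ev$.
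\end{proof}

\subsection{Fixing the base}\label{sec:fixed}
Let $\kk$ be an ordinary ring again. We define $\Nat^h(X,Y)$ as the mapping object from $A\mapsto X\otimes A$ to $A\mapsto Y\otimes A$ in $\Fun(\CAlg_\kk,\Mod_\kk)$. Restricting to $R=\kk$ gives a map $\Nat(X,Y)\to\Nat^h(X,Y)$.

New operations come from the classical description of the endomorphisms of the identity functor as topological Hochschild cohomology. Colimit-preserving endofunctors of $\Mod_\kk$ are the same as $\kk\otimes_\Sph\kk$--modules \cite[Proposition 7.1.2.4]{Lur17}. If $\mu\colon\kk\otimes_\Sph\kk\to\kk$ is the multiplication, the functor $P\otimes_\kk-$ corresponds to $\mu_*P$. With $T=\mu^*\mu_*\kk=\THH(\kk)$ we get
\begin{equation}\label{eq:EW}
\RHom_\kk(T,P)\simeq\RHom(\Id,P\otimes_\kk-).
\end{equation}
This equivalence is given by composition with the transformation $\gamma\colon V\to T\otimes V$ induced by the unit $\mu_*\kk\to\mu_*T$. The unit is a map of commutative $\kk\otimes_\Sph\kk$--algebras, so $\gamma$ lifts to a natural algebra map $A\to T\otimes A$. The composite
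\[X\otimes A\xrightarrow{X\otimes\gamma}(X\otimes T)\otimes(X\otimes A)\to(X\otimes T)\otimes A,\]
whose second map is induced by $X\to\pt$, defines a map
\[\kappa_X\colon\RHom_\kk(X\otimes T,\kk)\to\Nat^h(X,\pt),\]
natural in $X$.

\begin{Theorem}\label{th:fixed}
Let $\kk$ be a commutative ring.
\begin{enumerate}
\item $\Nat^h(X,Y)\simeq\RHom_\kk(W_\kk(X,Y),\Nat^h(X,\pt))$.
\item Suppose that there is $\lambda\in\kk$ such that $\lambda^w-\lambda$ is a unit for all $w\ge2$. Then $\kappa_X$ is an equivalence. In the standard case this gives
\[\Nat^h(X,Y)\simeq\prod_{b\in\mathcal B}\RHom_\kk(X\otimes_\kk\THH(\kk),\kk)[|b|].\]
\item If $\kk$ is a field and $X$, $Y$ are nonempty, then $\Nat(X,Y)\to\Nat^h(X,Y)$ is an equivalence if and only if $\kk$ is algebraic over $\Q$.
\end{enumerate}
\end{Theorem}
A field which is not algebraic over a finite field has a unit of infinite order, so (2) applies to all algebras over it.
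\begin{proof}
(1) Apply \eqref{eq:adj} to $Y\otimes-\dashv(-)^Y$ and use the second equivalence in \eqref{eq:W}.

(2) The source and target of $\kappa_X$ take geometric realizations to totalizations. We may therefore assume that $X$ is a set with $n$ elements. Let $\Sym=\bigoplus_w\Sym^w$ be the free algebra functor, with $\Sym^wV=(V^{\otimes w})_{h\Sigma_w}$. By \eqref{eq:adj},
\[\Nat^h(X,\pt)\simeq\RHom\Big(V_1\otimes\dots\otimes V_n,\bigoplus_{w\in\N^n}\Sym^{w_1}V_1\otimes\dots\otimes\Sym^{w_n}V_n\Big),\]
formed in functors on $\Mod_\kk^n$. By naturality of $\gamma$, the map $\kappa_X$ lands in the summand $w=(1,\dots,1)$, where it is given by composition with $\gamma^{\otimes n}$. Applying \eqref{eq:EW} in one variable at a time shows that it is an equivalence onto this summand. So far we have not used $\lambda$.

The complement of this summand in the target functor is $G_1\oplus\dots\oplus G_n$, where $G_i$ collects the $w$ whose first entry different from $1$ is $w_i$. Multiplication by $\lambda$ on $V_i$ is an endomorphism of the identity of $\Mod_\kk^n$. It induces an endomorphism $\lambda_G$ of every functor $G$ on this category, naturally in $G$. On $V_1\otimes\dots\otimes V_n$ this endomorphism is $\lambda$. Hence composition with $\lambda_{G_i}-\lambda$ is null on $\RHom(V_1\otimes\dots\otimes V_n,G_i)$.

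On the other hand, multiplication by $\lambda$ on $V$ induces $\lambda^w$ on $\Sym^wV$. Indeed, the space of $\Sigma_w$--equivariant endomorphisms of the unit is the discrete set $\kk$. All $\lambda^w-\lambda$ with $w\ne1$ are units, because $1-\lambda$ divides $\lambda^2-\lambda$. So $\lambda_{G_i}-\lambda$ is an equivalence, and $\RHom(V_1\otimes\dots\otimes V_n,G_i)=0$. The formula for the standard case follows from (1) and Lemma~\ref{lem:W}.

(3) If $\kk$ is algebraic over $\Q$, then $T\simeq\kk$. By (2), evaluation at $A=\kk$ is then an equivalence $\Nat^h(X,\pt)\to\kk$. By (1), so is $\ev\colon\Nat^h(X,Y)\to\RHom_\kk(W_\kk(X,Y),\kk)$. Its composite with the comparison map is an equivalence by Theorem~\ref{th:rel}, hence so is the comparison map.

Conversely, the map $\kk\simeq\Nat(\pt,\pt)\to\Nat^h(\pt,\pt)$ is a retract of the comparison map for $X$ and $Y$. We saw that its target has $\RHom_\kk(T,\kk)$ as a summand. It thus suffices to find a nonzero $\pi_iT$ with $i>0$. If $\kk$ is transcendental over $\Q$ or imperfect, then $\pi_1T=\Omega^1_{\kk/\Z}\ne0$. If $\kk$ is perfect of positive characteristic, then $\pi_2T\cong\kk$ by B\"okstedt periodicity \cite{HM97}.
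\end{proof}

The next proposition shows that the hypothesis in (2) cannot be dropped. The tower in its proof is the one which computes stable power operations; compare \cite{GL20} and \cite{Ram25}.

\begin{Prop}\label{prop:Z}
For $\kk=\Z$, the map $\kappa_\pt$ is not an equivalence.
\end{Prop}
\begin{proof}
Let $F=\bigoplus_p\Sym^p$, where $p$ runs over the primes. By the previous proof, $P=\RHom(\Id,F)$ is a summand of the cofiber of $\kappa_\pt$. We show that $\RHom_\Z(\Q,P)\ne0$. We have
\[\Q\otimes_\Z V\simeq\Q\otimes_\Sph V\simeq\colim_n\ \Q\otimes_\Sph\Sigma^{\infty-n}\Map(\Z[-n],V).\]
The Yoneda lemma gives $\RHom_\Z(\Q,P)\simeq\lim_n\RHom_\Z(\Q,G_n)$ with
\[G_n=F(\Z[-n])[n]=\bigoplus_p(\Z\otimes S^{-n\rho_p})_{h\Sigma_p}.\]
Here $\rho_p$ is the reduced permutation representation, and the transition maps come from $S^0\to S^{\rho_p}$. The boundary maps of the norm sequences and the inclusions $C_p\subset\Sigma_p$ give a map of towers
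\[G'_n=\bigoplus_p(\Z\otimes S^{-n\rho_p})^{tC_p}[-1]\to G_n.\]
The transition maps of $G'$ are equivalences, since $C_p$ acts freely on the unit sphere of $\rho_p$. Hence $\RHom_\Z(\Q,G'_2)\to\RHom_\Z(\Q,G_2)$ factors through $\RHom_\Z(\Q,P)$, and it suffices to show that this map is nonzero.

As $2\rho_p$ is oriented, $\pi_{-1}G'_2\to\pi_{-1}G_2$ is the sum of the maps $\Z/p=H_{2p-3}(C_p;\Z)\to H_{2p-3}(\Sigma_p;\Z)$. Each of these is the inclusion of the $p$--primary part, so the sum is split injective. The group $\Ext(\Q,\pi_{-1}G)$ embeds naturally in $\pi_{-2}\RHom_\Z(\Q,G)$, and
\[\textstyle\Ext(\Q,\bigoplus_p\Z/p)\cong(\prod_p\Z/p)/(\bigoplus_p\Z/p)\ne0.\qedhere\]
\end{proof}

\section{Higher Hochschild homology}
We return to strictly natural operations on commutative dg-algebras. We use the following results of \cite{KSZ23} on the free derived binomial ring functor $\LBin\colon\Mod_\Z\to\CAlg_\Z$, summarized in Section 1.3 of that paper.
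\begin{itemize}
\item The functor $\LBin$ preserves colimits, and $\LBin(\Z[-1])\simeq\Z^{S^1}$. The last equivalence goes back to To\"en and Horel.
\item $\LBin(\Z)$ is the ring of integer-valued polynomials, which is free abelian on the $\binom xn$, $n\in\N$. For a finite abelian group $G$ one has $\LBin(G)\simeq\Z$.
\item If $M$ is perfect with homology in positive degrees, then $\LBin(M)\simeq\Z\oplus\Sym^{\ge1}_\Q(M\otimes\Q)$.
\end{itemize}

\begin{Theorem}\label{th:higher}
For every commutative ring $\kk$ and all finite simplicial sets $X$ and $Y$,
\[\Nat^\otimes(X,Y)\simeq\RHom_\Z(X\otimes_\Z\Z^Y,\kk).\]
Suppose that $X$ is connected and $Y=(S^1)^g$. Let $c$ be the rank of $H_1(X;\Z)^{g}$ and put $V=\bigoplus_{i\ge2}H_i(X;\Q)^{g}[i-1]$. Then
\[\Nat^\otimes(X,Y)\simeq\prod_{\N^c}H_*(Y;\Z)\otimes\big(\kk\oplus\RHom_\Z(\Sym^{\ge1}_\Q V,\kk)\big).\]
\end{Theorem}
\begin{proof}
The first statement follows from Theorems~\ref{th:compare} and~\ref{th:rel} and from \eqref{eq:W}. For the second, we have $\Z^Y\simeq\LBin(\Z^g[-1])$. Since $\LBin$ preserves colimits and $C_*(X;\Z)$ is equivalent to its homology,
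\[X\otimes_\Z\Z^Y\simeq\LBin\big(C_*(X;\Z)^g[-1]\big)\simeq\bigotimes_{i\ge0}\LBin\big(H_i(X;\Z)^g[i-1]\big).\]
As complexes, the factor $i=0$ is $H^*(Y;\Z)$, the factor $i=1$ is $\bigoplus_{\N^c}\Z$, and the remaining factors together give $\Z\oplus\Sym^{\ge1}_\Q V$. Now apply $\RHom_\Z(-,\kk)$.
\end{proof}

By Lemma~\ref{lem:W}, the computation extends to disconnected $X$ and to disjoint unions of tori. The summand involving $V$ vanishes if $X$ is a graph or if $\kk$ has positive characteristic.

\begin{Example}
Take $X=S^1\times S^1$, $Y=S^1$ and $\kk=\Z$, so that $c=2$ and $V=\Q[1]$. The homology of $\Nat^\otimes(X,Y)$ is $\prod_{\N^2}\Z$ in degrees $0$ and $1$, is $\prod_{\N^2}\Ext(\Q,\Z)$ in degrees $-1$ and $-2$, and vanishes otherwise. In particular there are natural operations of negative degree, which cannot come from chains on the mapping space.
\end{Example}

\end{document}
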